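# Exact Reconstruction from Insertions: A Direct Count of Common Supersequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sala, Gabrys, Schoeny, and Dolecek found the largest number of common supersequences of a given length that two $q$-ary sequences at a prescribed edit distance can have. This number determines how many traces are needed to reconstruct a codeword from insertions. Their proof verifies two recursions for an alternating double sum and then runs two inductions.

We replace that proof with a direct count. Each common supersequence is cut at a point determined by the edit distance, and beyond the cut we drop one of the two requirements on it. This gives the upper bound and its tightness together, for all alphabets, lengths, and distances. The known formula follows from one telescoping sum. The argument also identifies every extremal pair.

## I. Introduction

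This paper deals with recovering a codeword from several distinct corrupted copies, or traces, each formed by inserting $t$ symbols. Suppose that the codeword belongs to a $q$-ary code of length $n$ and minimum edit distance at least $2\ell$. How many traces are enough to identify it, whatever the code?

Sala, Gabrys, Schoeny, and Dolecek [1] showed that the answer is

$$
\sum_{j=\ell}^t \sum_{i=0}^{t-j} \binom{2j}{j} \binom{t+j-i}{2j} \binom{n+t}{i}(q-1)^i (-1)^{t+j-i}+1. \tag{1}
$$

We give a short, self-contained proof of their theorem in its general form, which also allows sequences of different lengths.

The problem originates with Levenshtein [2], [3], who solved the uncoded case $\ell=1$ by sorting supersequences according to their first symbol. The proof in [1] develops this method. A long binomial calculation shows that the double sum satisfies two recursions. A case analysis then tracks four parameters as first symbols are removed. One induction gives the upper bound, and another evaluates an extremal pair.

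Short arguments are known for parts of the result. Alon, Bourla, Graham, He, and Kravitz [4, Theorem 3] give the sharp bound for shortest common supersequences, which corresponds to $t=\ell$. Sun and Ge [5, Section 5] bound the number of minimal common supersequences and apply a union bound, obtaining the leading term for large $n$. Lin [6, Theorem 1.4] gives a bound of a similar shape for binary sequences. These results do not yield the exact formula in general, and we know of no proof of it other than the one in [1].

Some of our ingredients are borrowed. Counting the supersequences of one sequence by leftmost matching is classical [7], [8, Section I.4]. The distinction between equal and unequal first symbols is Levenshtein's, and the extremal pair comes from [1]. Our contribution is to stop the matching early, at a point where the resulting bound no longer depends on the two sequences. No induction on the parameters is needed, and the formula does not have to be known in advance.

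Section II sets up the problem and proves two basic claims. Section III contains the theorem, its proof, and two corollaries. Section IV concludes, and the appendix carries out the one calculation required.

## II. Preliminaries

### A. Problem setup

Let $\mathbb F_q=\{0,1,\ldots,q-1\}$ with $q\ge2$, and write $|X|$ for the length of a sequence $X$. We say that $Z$ *contains* $X$, or is a *supersequence* of $X$, if $X$ can be obtained from $Z$ by deletions. The set of supersequences of $X$ of length $|X|+t$ is $I_t(X)$. The edit distance $d_e(X,Y)$ is the least number of insertions and deletions that turn $X$ into $Y$.

As in [1], define

$$
N_q^+(n,t,k,\ell)=\max_{\substack{X\in\mathbb F_q^{n+t-k},\ Y\in\mathbb F_q^{n}\\ d_e(X,Y)\ge t-k+2\ell}}|I_k(X)\cap I_t(Y)|.
$$

We call the pairs in this maximum *admissible*. A set of traces is ambiguous exactly when two codewords share all of them, so the question in the introduction asks for $N_q^+(n,t,t,\ell)+1$.

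### B. Notation

Throughout, we put

$$
\delta=t-k,\qquad s=\delta+2\ell .
$$

Thus an admissible pair has $|X|=n+\delta$, $|Y|=n$, and $d_e(X,Y)\ge s$.

The *generating function* of a set of sequences is the sum of $z^{|Z|}$ over its members $Z$. We write $G(X,Y)$ for the generating function of all common supersequences of $X$ and $Y$. All series are formal Laurent series in $z$. The coefficient of $z^N$ in $F$ is $[z^N]F$, and $F\preceq F'$ denotes coefficientwise inequality.

We need three series:

$$
T=\frac1{1-qz},\qquad u=\frac{z}{1-(q-1)z},\qquad v=\frac{z}{1-(q-2)z}.
$$

Here $T$ counts all sequences. For a fixed symbol $c$, the series $u$ counts the blocks made of any number of symbols other than $c$, followed by $c$. For fixed symbols $c\ne c'$, the series $v$ counts the blocks made of any number of symbols outside $\{c,c'\}$, followed by $c$.

### C. Basic Claims

To *scan* $Z$ against $W$, we read $Z$ from left to right while keeping a *remainder*. The remainder starts as $W$ and loses its first symbol whenever that symbol is read.

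**Claim 1.** *At any point of the scan, $Z$ contains $W$ if and only if the unread part of $Z$ contains the remainder.*

*Proof:* It suffices to consider reading one symbol $c$. The sequence $cZ'$ contains $cW'$ exactly when $Z'$ contains $W'$. If $W$ does not begin with $c$, then $cZ'$ contains $W$ exactly when $Z'$ does. ∎

**Claim 2.** *The supersequences of $W$ have generating function $Tu^{|W|}$.*

*Proof:* Cut a supersequence after each symbol that shortens the remainder. By Claim 1, this writes it uniquely as $|W|$ blocks, each counted by $u$, followed by an arbitrary sequence. Every such concatenation contains $W$. ∎

## III. Maximum Number of Common Supersequences

**Theorem 3** ([1, Theorem 5])**.** *Let $q\ge2$, $n\ge1$, $t\ge k\ge\ell\ge0$, and $n\ge\ell$. Then*

$$
N_q^+(n,t,k,\ell)=\sum_{j=\ell}^k\sum_{i=0}^{k-j}\binom{t-k+2j}{j}\binom{t+j-i}{t-k+2j}\binom{n+t}{i}(q-1)^i(-1)^{k+j-i}. \tag{2}
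$$

Setting $k=t$ gives (1). The signs in (2) arise only when a certain series with nonnegative coefficients is expanded. We will work with that series and expand it last.

### A. Proof

For $r\ge0$, define

$$
B_r=Tv^r\sum_{\substack{a,b\ge0\\a+b=r}}\binom rb\,u^{\max(n+\delta-a,\;n-b)}. \tag{3}
$$

The plan is to show that $G(X,Y)\preceq B_s$ for all admissible pairs, with equality for one of them. The following lemma connects $B_s$ with the theorem. Its proof, a telescoping sum, is in the appendix.

**Lemma 4.** *We have*

$$
B_s=\frac1z\sum_{j\ge\ell}\binom{\delta+2j}{j}v^{\delta+2j+1}u^{n-j}, \tag{4}
$$

*and $[z^{n+t}]B_s$ is the right-hand side of (2).*

Fix an admissible pair, and scan a sequence against $X$ and $Y$ simultaneously. As long as the two remainders are not both empty, each of them *awaits* a symbol. A nonempty remainder awaits its first symbol. By convention, an empty remainder awaits $c+1 \bmod q$, where $c$ is the first symbol of the other remainder. An empty remainder always stays empty.

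We call the symbol being read

- *joint* if both remainders await it;
- a *split* if exactly one awaits it, of type $\mathsf x$ or $\mathsf y$ according to which one;
- *idle* if neither awaits it.

We stop the scan just after the $s$th split, or immediately if $s=0$. The types of the splits form the *pattern* $\sigma\in\{\mathsf x,\mathsf y\}^s$.

**Lemma 5.** *Each $\sigma\in\{\mathsf x,\mathsf y\}^s$ determines the number $m_\sigma$ of joint symbols read and the remainders $X_\sigma,Y_\sigma$ at the stop. We have*

$$
G(X,Y)=v^s\sum_\sigma u^{m_\sigma}\,G(X_\sigma,Y_\sigma). \tag{5}
$$

*Moreover, if $\sigma$ has $a$ entries $\mathsf x$ and $b$ entries $\mathsf y$, then*

$$
m_\sigma+\max(|X_\sigma|,|Y_\sigma|)=\max(n+\delta-a,\;n-b). \tag{6}
$$

*Proof:* Suppose that a scan has made $r$ splits at the moment when both remainders first become empty. Delete from $X$ and $Y$ the symbols removed at these splits, at most $r$ in total. In both cases, what is left is the sequence of joint symbols. Hence $r\ge d_e(X,Y)\ge s$. The remainders are therefore never both empty before the $s$th split. In particular, the scan of every common supersequence reaches the stop.

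Now fix any $\sigma$. If the two awaited symbols agree, the next non-idle symbol must be that symbol, and it is joint. If they differ, the next non-idle symbol is a split, and $\sigma$ says which of the two it is. Joint symbols shorten both remainders, so this rule reaches the $s$th split in finitely many steps. Thus $\sigma$ determines all the non-idle symbols, and with them $m_\sigma$, $X_\sigma$, and $Y_\sigma$.

Idle symbols change nothing, and any number of them may precede each non-idle symbol. Each has $q-1$ possible values before a joint symbol and $q-2$ before a split. The prefixes that end at the stop with pattern $\sigma$ therefore have generating function $u^{m_\sigma}v^s$. By Claim 1, such a prefix followed by $Z'$ contains $X$ and $Y$ exactly when $Z'$ contains $X_\sigma$ and $Y_\sigma$. This proves (5).

Finally,

$$
|X_\sigma|=\max(n+\delta-a-m_\sigma,\,0),\qquad |Y_\sigma|=\max(n-b-m_\sigma,\,0).
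$$

At least one of the two differences is nonnegative. This is clear for $s=0$, and for $s>0$ it holds because some remainder was nonempty just before the last split. Taking the larger of the two lengths gives (6). ∎

*Proof of Theorem 3:* A common supersequence of $X_\sigma$ and $Y_\sigma$ contains the longer of the two. So Claim 2 gives

$$
G(X_\sigma,Y_\sigma)\preceq Tu^{\max(|X_\sigma|,|Y_\sigma|)}, \tag{7}
$$

with equality if one remainder contains the other. Substitute (7) into (5). By (6), the exponent of $u$ then depends only on $a$ and $b$. There are $\binom sb$ patterns with these values, so

$$
G(X,Y)\preceq B_s .
$$

For equality, take $V=0^{n-\ell}$ and

$$
X=0^{\delta+\ell}V,\qquad Y=1^\ell V,
$$

where exponents denote repetition. This pair is admissible, since $X$ has $\delta+\ell$ more zeros and $\ell$ fewer ones than $Y$. Every pattern has $a\ge\delta+\ell$ or $b\ge\ell$. In the first case $X_\sigma$ is a suffix of $V$, so both remainders are suffixes of $Y$. In the second case both are suffixes of $X$. Either way one remainder contains the other, and hence $G(X,Y)=B_s$.

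Since $|I_k(X)\cap I_t(Y)|=[z^{n+t}]G(X,Y)$ for every admissible pair, we conclude that $N_q^+(n,t,k,\ell)=[z^{n+t}]B_s$. Lemma 4 now gives (2). ∎

**Example 1.** Let $q=2$, $X=1011$, $Y=0011$, and $s=2$. The four patterns give the following data.

| $\sigma$ | non-idle symbols | $m_\sigma$ | $X_\sigma$ | $Y_\sigma$ |
|---|---|---|---|---|
| $\mathsf{xx}$ | 101 | 1 | 1 | 011 |
| $\mathsf{xy}$ | 100 | 1 | 11 | 11 |
| $\mathsf{yx}$ | 01 | 0 | 011 | 011 |
| $\mathsf{yy}$ | 00 | 0 | 1011 | 11 |

In each row one remainder contains the other, so $G(X,Y)=Tv^2(2u^3+2u^4)$. The coefficient of $z^6$ is $12$, in agreement with [1, Fig. 1].

### B. Corollaries

In [1], the binary formula is deduced from (2) with a further binomial identity. Here it can be read off from (4).

**Corollary 6 (Binary case** [1]**).** *Under the hypotheses of Theorem 3, and with generalized binomial coefficients,*

$$
N_2^+(n,t,k,\ell)=\sum_{j=\ell}^k\binom{t-k+2j}{j}\binom{n+k-2j-1}{k-j}.
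$$

*Proof:* For $q=2$ we have $v=z$ and $u=z/(1-z)$. The $j$th term of (4) becomes $\binom{\delta+2j}{j}z^{n+\delta+j}(1-z)^{j-n}$. Take the coefficient of $z^{n+t}$. ∎

The only inequality in the proof is (7), so we can also say exactly which pairs attain the maximum. For binary sequences and at most two insertions, the structure of pairs with large intersections was studied in [9].

**Corollary 7 (Extremal pairs).** *An admissible pair attains $N_q^+(n,t,k,\ell)$ if and only if one of $X_\sigma,Y_\sigma$ contains the other for every pattern $\sigma$ whose number $b$ of entries $\mathsf y$ satisfies $|b-\ell|\le k-\ell$.*

*Proof:* For each $\sigma$, call the remainders $P$ and $Q$, with $|P|\ge|Q|$. Let $E_\sigma$ be the generating function of the sequences that contain $P$ but not $Q$. By (5) and (6),

$$
B_s-G(X,Y)=\sum_\sigma v^su^{m_\sigma}E_\sigma .
$$

If $P$ contains $Q$, then $E_\sigma=0$. Otherwise $E_\sigma$ has positive coefficients in exactly the degrees at least $|P|$, since we can append to $P$ any number of copies of a symbol other than the last symbol of $Q$. In that case the term for $\sigma$ has positive coefficients in exactly the degrees at least

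$$
s+m_\sigma+|P|=n+\delta+\ell+|b-\ell|,
$$

where we used (6). These degrees include $n+t$ precisely when $|b-\ell|\le k-\ell$. ∎

## IV. Conclusion

We derived the formula of Sala, Gabrys, Schoeny, and Dolecek from one decomposition of the common supersequences. The edit distance guarantees $s$ splits. Each joint symbol before the last split adds a factor $u$ to the count of prefixes and removes a factor $u$ from the bound on suffixes. This cancellation makes the bound the same for all admissible pairs. The argument depends on the fact that the number of supersequences of a single sequence is determined by the lengths involved. Deletion balls lack this property, so the deletion channel would require a further idea.

## V. Appendix

### A. Proof of Lemma 4

We must prove (4) and extract its coefficient of $z^{n+t}$. The definitions of $T$, $u$, and $v$ give

$$
v=\frac{u}{1+u},\qquad (1-2v)T=\frac vz. \tag{8}
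$$

For integers $\alpha,\beta$, the first identity implies

$$
u^{\max(\alpha,\beta)}-v\left(u^{\max(\alpha-1,\beta)}+u^{\max(\alpha,\beta-1)}\right)=
\begin{cases}0,&\alpha\ne\beta,\\ (1-2v)u^{\beta},&\alpha=\beta.\end{cases} \tag{9}
$$

Indeed, for $\alpha\ne\beta$ the sum in parentheses is $(1+u^{-1})u^{\max(\alpha,\beta)}$, and for $\alpha=\beta$ it is $2u^\beta$.

By Pascal's rule, $B_r-B_{r+1}$ is obtained from (3) by replacing each power of $u$ with the left-hand side of (9), taken at $\alpha=n+\delta-a$ and $\beta=n-b$. Only a term with $a=\delta+b$ survives. For $r\ge s$, the difference is therefore zero unless $r=\delta+2j$ for some integer $j\ge\ell$. In that case, by (8),

$$
B_r-B_{r+1}=Tv^r\binom rj(1-2v)u^{n-j}=\frac1z\binom{\delta+2j}{j}v^{\delta+2j+1}u^{n-j}.
$$

Both $u$ and $v$ have lowest term $z$, and a maximum is at least an average. Hence $B_r$ has no terms of degree below $n+(\delta+r)/2$, and it tends to zero as a formal series. Summing the differences over $r\ge s$ gives (4).

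Next, substitute $v=u/(1+u)$ in (4) and expand $(1+u)^{-(\delta+2j+1)}$ by the binomial theorem:

$$
B_s=\sum_{j\ge\ell}\sum_{h\ge0}(-1)^h\binom{\delta+2j}{j}\binom{\delta+2j+h}{\delta+2j}\frac{u^{n+\delta+j+h+1}}{z}.
$$

Put $i=k-j-h$. Again by the binomial theorem,

$$
[z^{n+t}]\frac{u^{n+\delta+j+h+1}}{z}=[z^{i}]\bigl(1-(q-1)z\bigr)^{-(n+t-i+1)}=\binom{n+t}{i}(q-1)^i
$$

for $i\ge0$, and the coefficient is zero for $i<0$. The terms that contribute thus have $\ell\le j\le k$ and $0\le i\le k-j$. Since $\delta+2j+h=t+j-i$ and $(-1)^h=(-1)^{k+j-i}$, their sum is the right-hand side of (2). ∎
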